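\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\mad}{\mathrm{mad}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}
\title{\bf Oriented chromatic numbers, maximum average degree and finite Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest oriented chromatic number of a graph with maximum average degree at most $4-\epsilon$ is $(8+o(1))/\epsilon$ as $\epsilon\to0,$ and we determine the corresponding constants for all colored mixed graphs, for signed graphs and for pushable graphs.
\end{abstract}

\section{Introduction}

In \cite{BKNRS}, Borodin, Kostochka, Ne\v set\v ril, Raspaud and Sopena related the oriented chromatic number of a graph to its density. The \emph{oriented chromatic number} of an oriented graph $G$ is the least order of an oriented graph to which $G$ has a homomorphism. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph of $G.$ They found that the critical density is $4$: the oriented chromatic number is bounded on the graphs with $\mad(G)\leqslant 4-\epsilon$ for each $\epsilon>0,$ but not on those with $\mad(G)<4.$ This leaves the following problem.

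\begin{problem}\label{problem}
Let $f(\epsilon)$ be the largest oriented chromatic number of a graph $G$ with $\mad(G)\leqslant4-\epsilon.$ Determine the asymptotic behavior of $f(\epsilon)$ as $\epsilon\to0.$
\end{problem}

The same problem arises for edge-colored graphs \cite{AM}, and more generally for the colored mixed graphs of Ne\v set\v ril and Raspaud \cite{NR}, whose homomorphisms preserve both directions and colors. It also arises for signed graphs \cite{NRS} and pushable graphs \cite{KM}. For these one may, before applying a homomorphism, repeatedly choose a vertex and reverse the signs or the directions of all its edges.

Replacing each edge of the complete graph $K_t$ by a directed path of length two gives a graph with maximum average degree $4-\frac{8}{t+1}$ that needs at least $t$ colors. Hence $f(\epsilon)\geqslant 8/\epsilon-O(1),$ whereas the upper bound of \cite{BKNRS} is exponential in $1/\epsilon.$ See \cite{S} for a survey, including the bounds for particular values of $\epsilon.$ The closest result known to us is due to Jacques and Pinlou \cite{JP}. For prime powers $q\equiv1\pmod 4,$ they showed that a signed graph with $\mad(G)<4-\frac8{q+3}$ has chromatic number at most $q+1.$ This gives the upper bound $(8+o(1))/\epsilon$ for signed graphs, and hence $(16+o(1))/\epsilon$ for $2$-edge-colored graphs.

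Our main result solves Problem \ref{problem} in all of these settings. In particular, it halves the last two bounds and shows that the new constants are optimal.

\begin{theorem}\label{main}
As $\epsilon\to0,$ the largest chromatic number of a graph $G$ with $\mad(G)\leqslant 4-\epsilon$ is
\begin{enumerate}
\item[(1)] $(8+o(1))/\epsilon$ for oriented graphs and for $2$-edge-colored graphs;
\item[(2)] $(4k+o(1))/\epsilon$ for colored mixed graphs with $a$ arc colors and $b$ edge colors, where $k=2a+b\geqslant2$ is fixed;
\item[(3)] $(4+o(1))/\epsilon$ for signed graphs and for pushable graphs.
\end{enumerate}
\end{theorem}

Thus the subdivided complete graphs are asymptotically extremal when $k=2.$ For $k\geqslant3$ one has to join $k$ of them to a common vertex, as in Proposition \ref{lower}. The error term given by our proof tends to zero very slowly, and we do not determine $f(\epsilon)$ for any individual $\epsilon.$
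\\

\noindent\textbf{Outline of the proof.} In Proposition \ref{target} we construct a target graph in which most pairs of vertices are joined at random, as in Kostochka, Sopena and Zhu \cite{KSZ}. The remaining pairs follow a coordinate rule modeled on the targets of \cite{RS, AM, NR}. In Proposition \ref{peel} we use a potential function, in the manner of Kostochka and Yancey \cite{KY}, to split off from a sparse graph a set $W$ of vertices of bounded degree, each with at most two neighbors outside $W.$ The rest of the graph is colored by induction. There we add constraints that keep two such neighbors apart, a device also found in Gu\'spiel and Gutowski \cite{GG}. The random pairs then leave each vertex of $W$ a list of colors just large enough for these constraints.

The main point, which yields the sharp constant, is that the edges inside $W$ cost asymptotically nothing. In Proposition \ref{sample} we use the Poisson summation formula to realize these edges by the coordinate rule, while keeping the image of each vertex almost uniformly distributed on any prescribed dense set. In Proposition \ref{list} we deduce a list coloring statement, similar in spirit to the Blow-up Lemma \cite{KSS}. Section \ref{asy} completes the induction and gives the lower bound.

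\section{Preliminaries}

We set up a common language for the cases of Theorem \ref{main} in Section \ref{sigma}, and recall the analytic and probabilistic tools in Sections \ref{fourier} and \ref{prob}. All graphs are finite and simple, and $[P]=\{1,\dots,P\}.$

\subsection{$\Sigma$-graphs and their colorings}\label{sigma}

Let $\Sigma$ be a set of $k\geqslant2$ \emph{types} with an involution $\sigma\mapsto\bar\sigma.$ A \emph{$\Sigma$-graph} is a graph in which each ordered pair $(u,v)$ of adjacent vertices has a type $\tau(u,v)\in\Sigma,$ with $\tau(v,u)=\overline{\tau(u,v)}.$ Colored mixed graphs are the case in which the involution has $a$ orbits of size two and $b$ fixed points. Oriented graphs have $(a,b)=(1,0),$ and $2$-edge-colored graphs have $(a,b)=(0,2).$

In cases (1) and (2) of Theorem \ref{main}, let $\Gamma$ be the trivial group. In case (3), where $k=2,$ let $\Gamma=\{\pm1\},$ with $-1$ exchanging the two types. We write $s\cdot\sigma$ for the action of $\Gamma$ on $\Sigma.$ It commutes with the involution.

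Let $T$ be a $\Sigma$-graph. A \emph{color} is a pair $(s,z)\in\Gamma\times V(T),$ and we say that it \emph{lies over} $z.$ The group $\Gamma$ acts on the colors through the first coordinate. For adjacent $z$ and $z'$ we put
$$\tau\big((s,z),(s',z')\big)=(ss')\cdot\tau(z,z').$$
A \emph{$T$-coloring} of a $\Sigma$-graph $G$ is a map $\psi$ from $V(G)$ to the colors such that $\tau(\psi(u),\psi(v))$ is defined and equal to $\tau(u,v)$ for every edge $uv.$ The \emph{chromatic number} $\chi(G)$ is the least $|V(T)|$ for which $G$ has a $T$-coloring. In case (3), the first coordinate of $\psi$ records the vertices at which the edges are reversed. From now on we let
$$f(\epsilon)=\sup\big\{\chi(G)\ \big|\ G\text{ is a $\Sigma$-graph with }\mad(G)\leqslant4-\epsilon\big\}.$$
Then Theorem \ref{main} says that
\begin{equation}\label{goal}
\lim_{\epsilon\to0}\epsilon f(\epsilon)=\frac{4k}{|\Gamma|}.
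\end{equation}

A \emph{conflict} is a triple $(u,v,\gamma)$ consisting of two distinct vertices and an element of $\Gamma.$ A coloring $\psi$ \emph{respects} it if $\psi(u)\neq\gamma\psi(v).$ Since $\gamma^2=1,$ we identify $(u,v,\gamma)$ with $(v,u,\gamma).$ Once $u$ is colored, the conflict forbids exactly one color at $v.$

\subsection{Fourier transforms on finite groups}\label{fourier}

Let $\mathbb Z_D=\mathbb Z/D\mathbb Z.$ The Fourier coefficients of $g:\mathbb Z_D^P\to\mathbb C$ are
$$\hat g(\xi)=D^{-P}\sum_{a\in\mathbb Z_D^P}g(a)e^{-\frac{2\pi i}{D}\sum_j\xi_ja_j},\qquad \xi\in\mathbb Z_D^P.$$
Parseval's identity reads $\sum_\xi|\hat g(\xi)|^2=D^{-P}\sum_a|g(a)|^2.$ Let $\supp(\xi)=\{j\mid\xi_j\neq0\}.$ For $I\subset[P]$ and $b\in\mathbb Z_D^I,$ averaging the inversion formula over the coset $\{a\mid a|_I=b\}$ gives the Poisson summation formula
\begin{equation}\label{poisson}
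\frac1{D^{P-|I|}}\sum_{a|_I=b}g(a)=\sum_{\supp(\xi)\subset I}\hat g(\xi)e^{\frac{2\pi i}{D}\sum_{j\in I}\xi_jb_j}.
\end{equation}

\subsection{Bounded differences and the Local Lemma}\label{prob}

\begin{lemma}[McDiarmid \cite{M}]\label{mcd}
Let $Y$ be a function of at most $N$ independent random variables, such that changing one variable changes $Y$ by at most $B.$ Then for $t>0,$ each of the events $Y\geqslant\mathbb EY+t$ and $Y\leqslant\mathbb EY-t$ has probability at most $\exp\big(-\frac{2t^2}{NB^2}\big).$
\end{lemma}

\begin{lemma}[Lov\'asz Local Lemma, see {\cite[Chapter 5]{AS}}]\label{lll}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $\Delta$ of the others. If $ep(\Delta+1)\leqslant1,$ then with positive probability none of them occurs.
\end{lemma}

\section{Construction of the target graphs}

Let $D\geqslant k,$ $P$ and $m$ be positive integers. We identify $\Sigma$ with an arbitrary $k$-element subset of $\mathbb Z_D.$ The involution and the action of $\Gamma$ on $\Sigma$ have nothing to do with the arithmetic of $\mathbb Z_D.$

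Consider the vertex set $[P]\times\mathbb Z_D^P\times[m].$ We call $\ell$ the \emph{label} of the vertex $(\ell,a,j).$ Two vertices $z=(\ell,a,j)$ and $z'=(\ell',a',j')$ form a \emph{rigid pair} if $\ell\neq\ell'$ and $a_{\ell'}+a'_\ell\in\Sigma.$

\begin{definition}
A \emph{$(D,P,m)$-target} is a complete $\Sigma$-graph $T$ on this vertex set such that $\tau(z,z')=a_{\ell'}+a'_{\ell}$ for every rigid pair with $\ell<\ell'.$
\end{definition}

Let
$$X=\Gamma\times[P]\times\mathbb Z_D^P\qquad\text{and}\qquad n=m|X|.$$
The set of colors of $T$ is $X\times[m],$ so there are $n$ colors and $|V(T)|=n/|\Gamma|.$ The colors are divided into the \emph{blocks} $B_x=\{x\}\times[m]$ for $x\in X.$ The group $\Gamma$ acts on $X$ through the first coordinate, and $\gamma B_x=B_{\gamma x}.$

For a $\Sigma$-graph $G,$ a map $\phi:V(G)\to X,$ written $\phi(v)=(s_v,\ell_v,a^v),$ is \emph{admissible} if adjacent vertices have distinct labels and
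\begin{equation}\label{adm}
a^u_{\ell_v}+a^v_{\ell_u}=(s_us_v)\cdot\tau(u,v)\qquad\text{for every edge $uv$ with $\ell_u<\ell_v.$}
\end{equation}
If $\phi$ is admissible, then every choice of colors $\psi(v)\in B_{\phi(v)}$ is a $T$-coloring of $G.$

\begin{proposition}\label{target}
Let $0<\delta<1,$ $D\geqslant8k/\delta$ and $P\geqslant1.$ For all sufficiently large $m$ there is a $(D,P,m)$-target with the following property. If $d\in\{1,2\},$ if $c_1,\dots,c_d$ are colors lying over distinct vertices and if $\sigma_1,\dots,\sigma_d\in\Sigma,$ then at least $(1-\delta)n/k^d$ colors $c$ satisfy $\tau(c_j,c)=\sigma_j$ for all $j.$
\end{proposition}

\begin{proof}
Let $N=n/|\Gamma|.$ Give the non-rigid pairs of distinct vertices independent and uniformly distributed types. Fix distinct vertices $z_1,\dots,z_d$ and types $\sigma_1,\dots,\sigma_d.$ Each vertex belongs to at most $kN/D$ rigid pairs. So for large $m,$ at least
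$$\Big(1-\frac{2k}{D}\Big)N-2\geqslant\Big(1-\frac\delta2\Big)N$$
other vertices $z$ form a rigid pair with no $z_j.$ Each of them, independently, satisfies $\tau(z_j,z)=\sigma_j$ for all $j$ with probability $k^{-d}.$ By Lemma \ref{mcd}, the probability that fewer than $(1-\delta)N/k^d$ of them do so is at most $\exp\big(-\frac{\delta^2N}{2k^4}\big).$ There are at most $2k^2N^2$ choices of the vertices and the types. Hence for large $m$ there is a target in which this happens for none of the choices.

Finally, if $c_j=(s_j,z_j),$ then the color $(s,z)$ is as required if and only if $\tau(z_j,z)=(ss_j)\cdot\sigma_j$ for all $j.$ Summing over $s\in\Gamma$ gives the result.
\end{proof}

\section{Poisson summation and random admissible maps}

The goal of this section is Proposition \ref{sample}. Condition (\ref{adm}) prescribes a few coordinates of each vector $a^v,$ so we first estimate the density of a set on a coset of small codimension.

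\begin{lemma}\label{coset}
Let $A\subset\mathbb Z_D^P$ have density $\mu=|A|/D^P,$ let $K\geqslant1$ be an integer and let $\zeta>0.$ There is a set $J\subset[P]$ with $|J|\leqslant KD^{2K}/\zeta^2$ such that
$$\big|\{a\in A\mid a|_I=b\}\big|\geqslant(\mu-\zeta)D^{P-|I|}$$
for all $I\subset[P]\smallsetminus J$ with $|I|\leqslant K$ and all $b\in\mathbb Z_D^I.$
\end{lemma}

\begin{proof}
Let $g$ be the indicator function of $A.$ By Parseval's identity, at most $D^{2K}/\zeta^2$ vectors $\xi$ have $|\hat g(\xi)|\geqslant\zeta D^{-K}.$ Let $J$ be the union of those of their supports that have at most $K$ elements. In (\ref{poisson}), the term $\xi=0$ equals $\mu.$ Every other term has a nonempty support of size at most $K$ disjoint from $J,$ so its absolute value is less than $\zeta D^{-K}.$ There are fewer than $D^K$ such terms.
\end{proof}

\begin{proposition}\label{sample}
Let $D\geqslant k$ and $K\geqslant1$ be integers and let $\alpha,\theta\in(0,1).$ The following holds for all sufficiently large $P.$ Let $G$ be a $\Sigma$-graph of maximum degree at most $K,$ and for each vertex $v$ let $A_v\subset X$ satisfy $|A_v|\geqslant\alpha|X|.$ Then there is a random map $\phi:V(G)\to X$ such that
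\begin{enumerate}
\item[(1)] $\phi$ is always admissible, and $\phi(v)\in A_v$ for all $v;$
\item[(2)] $\mathbb P(\phi(v)=x)\leqslant(1+\theta)/|A_v|$ for all $v$ and $x;$
\item[(3)] there are independent random variables $\omega_w,$ $w\in V(G),$ such that each $\phi(v)$ is a function of the $\omega_w$ with $w$ at distance at most $2K^2+1$ from $v.$
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\rho\in(0,1)$ by $(1-\rho)^{-2}=1+\theta,$ and let
$$\zeta=\frac{\rho^2\alpha}2\qquad\text{and}\qquad C=\frac{KD^{2K}}{\zeta^2}.$$
These numbers do not depend on $P.$

A \emph{tag} is a pair $p=(s,\ell)\in\Gamma\times[P].$ Let $A_{v,p}=\{a\mid(p,a)\in A_v\},$ let $\mu_{v,p}$ be its density, and let $J_{v,p}$ be the set given by Lemma \ref{coset} for $A_{v,p}.$ Then $|J_{v,p}|\leqslant C.$ The tag of a uniformly distributed element of $A_v$ has the distribution
\begin{equation}\label{lambda}
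\lambda_v(p)=\frac{\mu_{v,p}D^P}{|A_v|}\leqslant\frac{\mu_{v,p}}{\alpha|\Gamma|P}\leqslant\frac1{\alpha P}.
\end{equation}
Call a tag $p$ \emph{thin for $v$} if $\mu_{v,p}<\rho\alpha/2.$ By (\ref{lambda}), the thin tags have total $\lambda_v$-measure at most $\rho/2.$ Call a label $\ell$ \emph{popular for $v$} if $\ell\in J_{v,p}$ for more than $\sqrt P$ tags $p.$ There are at most $2P$ tags, so at most $2C\sqrt P$ labels are popular for $v.$
\medskip

We first choose the tags $p_v=(s_v,\ell_v).$ Each vertex has at most $K^2$ other vertices within distance two. So we can partition $V(G)$ into $K^2+1$ classes such that two vertices in the same class are at distance at least three. We treat the classes one after another. When $v$ is treated, we exclude each tag $p=(s,\ell)$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $p$ is thin for $v;$
\item[(b)] $\ell$ is popular for a neighbor of $v;$
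\item[(c)] $\ell=\ell_u$ for a previously treated vertex $u$ within distance two of $v;$
\item[(d)] $\ell\in J_{u,p_u}$ for a previously treated neighbor $u;$
\item[(e)] $\ell_u\in J_{v,p}$ for a previously treated neighbor $u.$
\end{enumerate}
Rules (b), (c) and (d) exclude at most $2(2KC\sqrt P+K^2+KC)$ tags. In rule (e), the label $\ell_u$ is not popular for $v,$ because rule (b) was applied to $u.$ So rule (e) excludes at most $K\sqrt P$ tags. By (\ref{lambda}), if $P$ is large in terms of $D,$ $K,$ $\alpha$ and $\theta,$ then all the excluded tags together have $\lambda_v$-measure at most $\rho.$

We choose $p_v$ according to $\lambda_v$ conditioned on the remaining tags. Whatever the previous choices are, a tag $p$ is chosen with probability at most $\lambda_v(p)/(1-\rho).$ Hence
\begin{equation}\label{tagbound}
\mathbb P(p_v=p)\leqslant\frac{\lambda_v(p)}{1-\rho}.
\end{equation}
At the end, vertices at distance one or two have distinct labels by rule (c). So the set $I_v$ of labels of the neighbors of $v$ has exactly $\deg(v)$ elements. By rules (d) and (e), it is disjoint from $J_{v,p_v}.$
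\medskip

Next we choose the vectors. For each edge $uv$ with $\ell_u<\ell_v,$ choose $(b_{uv},b_{vu})\in\mathbb Z_D^2$ uniformly among the solutions of
$$b_{uv}+b_{vu}=(s_us_v)\cdot\tau(u,v),$$
independently for different edges. Then choose $a^v$ uniformly from the set
$$R_v=\big\{a\in A_{v,p_v}\ \big|\ a_{\ell_u}=b_{vu}\text{ for every neighbor $u$ of $v$}\big\}.$$
Since $p_v$ is not thin, we have $\zeta\leqslant\rho\mu_{v,p_v},$ and Lemma \ref{coset} gives
\begin{equation}\label{Rv}
|R_v|\geqslant(1-\rho)\mu_{v,p_v}D^{P-\deg(v)}>0.
\end{equation}
The map $\phi(v)=(p_v,a^v)$ satisfies (1) by construction.

For (2), condition on all the tags. For a fixed $v$ the values $b_{vu}$ are independent and uniformly distributed. So a given $a\in A_{v,p_v}$ belongs to $R_v$ with probability $D^{-\deg(v)}.$ By (\ref{Rv}), it is chosen with probability at most $1/\big((1-\rho)\mu_{v,p_v}D^P\big).$ Together with (\ref{lambda}) and (\ref{tagbound}), this gives
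$$\mathbb P\big(\phi(v)=(p,a)\big)\leqslant\frac1{(1-\rho)^2|A_v|}=\frac{1+\theta}{|A_v|}.$$

For (3), assign each edge to one of its ends. Let $\omega_w$ consist of independent uniform variables in $[0,1],$ used to make the choices of $p_w,$ of $a^w$ and of the values on the edges assigned to $w.$ By induction on $j,$ the tag of a vertex in the $j$-th class depends only on the $\omega_w$ within distance $2(j-1)\leqslant2K^2$ of it. The vector $a^v$ depends only on the tags and the variables $\omega_w$ of $v$ and its neighbors. This proves (3).
\end{proof}

\section{Colorings from lists}

If $G$ has no edges, then the next proposition is the greedy algorithm. It says that edges of bounded degree can be added at the price of an arbitrarily small proportion of the colors.

\begin{proposition}\label{list}
Let $D\geqslant k$ and $K\geqslant1$ be integers and let $\kappa\in(0,1).$ There is an integer $P$ such that the following holds for all sufficiently large $m$ and every $(D,P,m)$-target $T.$

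Let $G$ be a $\Sigma$-graph of maximum degree at most $K$ on a linearly ordered set $W.$ Let $F$ be a multiset of conflicts on $W$ with at most $Kn$ conflicts at each vertex, and let $r_v$ be the number of conflicts joining $v$ to earlier vertices. For each $v$ let $L_v$ be a set of colors with
$$|L_v|\geqslant r_v+\kappa n.$$
Then $G$ has a $T$-coloring $\psi$ that respects $F$ and satisfies $\psi(v)\in L_v$ for all $v.$
\end{proposition}

\begin{proof}
Let $\alpha=\theta=\kappa/4$ and fix $P$ as in Proposition \ref{sample}. Deleting repeated conflicts preserves the hypotheses, so we may assume that any two vertices are joined by at most two conflicts. Let $F_v$ be the set of conflicts $(u,v,\gamma)$ with $u$ earlier than $v.$ Then $|F_v|=r_v\leqslant|L_v|\leqslant n.$

We define functions $h_v$ on $X$ and sets $A_v\subset X$ recursively along the order by
$$h_v(x)=(1+\theta)\sum_{(u,v,\gamma)\in F_v}\frac{\mathbf 1_{A_u}(\gamma x)}{|A_u|}$$
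and
$$A_v=\Big\{x\in X\ \Big|\ |L_v\cap B_x|\geqslant h_v(x)+\frac{\kappa m}2\Big\}.$$
Suppose that the earlier sets $A_u$ are nonempty. Then
$$\sum_{x\in X}\big(|L_v\cap B_x|-h_v(x)\big)=|L_v|-(1+\theta)r_v\geqslant\frac{3\kappa n}4.$$
Every term on the left is at most $m,$ and the terms with $x\notin A_v$ are less than $\kappa m/2.$ Hence $m|A_v|+\kappa n/2\geqslant3\kappa n/4,$ that is, $|A_v|\geqslant\alpha|X|.$ In particular, the recursion is well defined.

Let $\phi$ be the random map given by Proposition \ref{sample} for these sets. For $v\in W$ and $x\in X,$ let
$$Y_{v,x}=\big|\{(u,v,\gamma)\in F_v\mid\gamma\phi(u)=x\}\big|,$$
and let $E_{v,x}$ be the event that $Y_{v,x}\geqslant h_v(x)+\kappa m/2.$ By Proposition \ref{sample} (1) and (2), we have $\mathbb EY_{v,x}\leqslant h_v(x).$

A ball of radius $2K^2+1$ in $G$ has at most $\beta=(K+1)^{2K^2+1}$ vertices. So by Proposition \ref{sample} (3), $Y_{v,x}$ depends on at most $\beta n$ of the variables $\omega_w,$ and changing one of them changes $Y_{v,x}$ by at most $2\beta.$ By Lemma \ref{mcd},
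$$\mathbb P(E_{v,x})\leqslant\exp\Big(-\frac{\kappa^2m^2}{8\beta^3n}\Big)=\exp\Big(-\frac{\kappa^2m}{8\beta^3|X|}\Big).$$
Each $\omega_w$ affects at most $\beta$ of the values $\phi(u),$ and each $\phi(u)$ enters at most $Kn|X|$ events. Hence each event is mutually independent of all but at most
$$\beta n\cdot\beta Kn|X|=\beta^2K|X|^3m^2$$
others. The numbers $\kappa,$ $\beta,$ $K$ and $|X|$ do not depend on $m$ or on $W.$ So for large $m,$ Lemma \ref{lll} gives an outcome $\phi$ for which no $E_{v,x}$ occurs.

For this outcome, $\phi(v)\in A_v$ implies
$$Y_{v,\phi(v)}<|L_v\cap B_{\phi(v)}|\qquad\text{for all }v.$$
We now choose $\psi(v)\in L_v\cap B_{\phi(v)}$ along the order. A conflict $(u,v,\gamma)\in F_v$ forbids one color at $v,$ and this color lies in $B_{\gamma\phi(u)}.$ So at most $Y_{v,\phi(v)}$ colors of $B_{\phi(v)}$ are forbidden, and a choice is always available. Since $\phi$ is admissible, $\psi$ is a $T$-coloring.
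\end{proof}

\section{Structure of sparse graphs}

Let $G$ be a $\Sigma$-graph on a set $V,$ let $F$ be a multiset of conflicts on $V$ and let $\eta>0.$ For $S\subset V,$ let $e_G(S)$ and $e_F(S)$ be the numbers of edges and of conflicts with both ends in $S,$ and put
$$w(S)=e_G(S)+\eta\, e_F(S).$$
We call the pair $(G,F)$ \emph{$\eta$-sparse} if $w(S)\leqslant(2-\eta)|S|$ for all $S\subset V.$ Thus $(G,\emptyset)$ is $\eta$-sparse if and only if $\mad(G)\leqslant4-2\eta.$

\begin{proposition}\label{peel}
Let $0<\delta<1$ and $K\geqslant12/\delta,$ and let $(G,F)$ be $\eta$-sparse with $V\neq\emptyset.$ There are a partition $V=H\sqcup W$ with $W\neq\emptyset$ and a linear order on $W$ such that every $v\in W$ satisfies the following.
\begin{enumerate}
\item[(1)] It belongs to at most $K$ edges and at most $K/\eta$ conflicts.
\item[(2)] The number $d_v$ of its neighbors in $H$ is at most $2.$
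\item[(3)] If $t_v$ conflicts join $v$ to $H$ and $r_v$ conflicts join $v$ to earlier vertices of $W,$ then
$$t_v+r_v\leqslant\frac2\eta(2+\delta-d_v).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H_0$ be the set of vertices with $\deg_G(v)+\eta\deg_F(v)>K.$ These weighted degrees sum over $V$ to $2w(V)\leqslant4|V|,$ so $|H_0|\leqslant4|V|/K.$ Among the sets containing $H_0,$ choose $H$ to minimize the potential
$$\Phi(H)=(2+\delta)|H|-w(H).$$
Then
$$\Phi(H)\leqslant\Phi(H_0)\leqslant3|H_0|\leqslant\delta|V|<(\delta+\eta)|V|\leqslant\Phi(V).$$
Hence $W=V\smallsetminus H$ is nonempty, and (1) holds because $H_0\subset H.$

Let $S\subset W$ be nonempty, and for $v\in S$ let $r_v(S)$ be the number of conflicts joining $v$ to other vertices of $S.$ Since $\Phi(H\cup S)\geqslant\Phi(H),$ we have
\begin{equation}\label{rel}
\sum_{v\in S}\Big(d_v+\eta t_v+\frac\eta2r_v(S)\Big)\leqslant w(H\cup S)-w(H)\leqslant(2+\delta)|S|.
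\end{equation}
Taking $S=\{v\}$ gives (2). In general, (\ref{rel}) shows that some $v\in S$ satisfies
$$t_v+r_v(S)\leqslant2t_v+r_v(S)\leqslant\frac2\eta(2+\delta-d_v).$$
Starting with $S=W,$ we place such a vertex last in $S,$ remove it from $S$ and repeat. The resulting order satisfies (3).
\end{proof}

\begin{lemma}\label{reduce}
In the setting of Proposition \ref{peel}, let $F'$ consist of the conflicts of $F$ inside $H,$ together with one new conflict for each $v\in W$ with $d_v=2,$ joining the two neighbors of $v$ in $H.$ Then $(G[H],F')$ is $\eta$-sparse.
\end{lemma}

\begin{proof}
Let $S\subset H,$ and let $U$ be the set of vertices of $W$ with two neighbors in $S.$ Then
$$w(S)+2|U|\leqslant w(S\cup U)\leqslant(2-\eta)(|S|+|U|).$$
Therefore $e_G(S)+\eta\, e_{F'}(S)=w(S)+\eta|U|\leqslant(2-\eta)|S|.$
\end{proof}

\section{Asymptotics}\label{asy}

\subsection{The upper bound}\label{up}

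Fix $0<\delta\leqslant\frac1{4k}$ and let
$$D=\Big\lceil\frac{8k}\delta\Big\rceil,\qquad K=\Big\lceil\frac{12}\delta\Big\rceil\qquad\text{and}\qquad\kappa=\frac\delta k.$$
Let $P$ be given by Proposition \ref{list}. Let $m$ be large enough for Propositions \ref{target} and \ref{list}, let $T$ be the target given by Proposition \ref{target}, and put
\begin{equation}\label{eta}
\eta=\frac{2k}{(1-3\delta)n}.
\end{equation}

\begin{proposition}\label{upper}
If $(G,F)$ is $\eta$-sparse, then $G$ has a $T$-coloring that respects $F.$
\end{proposition}

\begin{proof}
We use induction on $|V|,$ the case $V=\emptyset$ being trivial. Take $H,$ $W$ and the order from Proposition \ref{peel}. For each $v\in W$ with two neighbors $h$ and $h'$ in $H,$ add a conflict $(h,h',\gamma).$ Here $\gamma=1$ if $\Gamma$ is trivial. If $\Gamma=\{\pm1\},$ then $\gamma$ is the element with $\gamma\cdot\tau(h',v)\neq\tau(h,v).$ By Lemma \ref{reduce} and induction, $G[H]$ has a $T$-coloring $\psi$ that respects both the old and the new conflicts inside $H.$

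Say that a color $c$ \emph{fits} $v\in W$ if $\tau(\psi(h),c)=\tau(h,v)$ for every neighbor $h\in H$ of $v.$ We claim that at least $(1-\delta)n/k^{d_v}$ colors fit $v.$ This is clear if $d_v=0.$ It follows from Proposition \ref{target} if $d_v=1,$ or if $d_v=2$ and the colors of the two neighbors $h$ and $h'$ lie over distinct vertices.

In the remaining case, $\psi(h)=\gamma'\psi(h')$ for some $\gamma'\in\Gamma,$ and $\gamma'\neq\gamma$ because of the new conflict. So $\Gamma=\{\pm1\}$ and $\gamma'\cdot\tau(h',v)=\tau(h,v).$ The conditions imposed by $h$ and $h'$ are then equivalent, and the claim follows from Proposition \ref{target} with $d=1.$

Let $L_v$ be the set of colors that fit $v$ and are not forbidden by any of the $t_v$ conflicts joining $v$ to $H.$ By the claim, Proposition \ref{peel} (3) and (\ref{eta}),
\begin{equation}\label{slack}
\frac{|L_v|-r_v}n\geqslant\frac{1-\delta}{k^{d_v}}-\frac{(1-3\delta)(2+\delta-d_v)}k.
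\end{equation}
We check that the right hand side is at least $\kappa.$
\begin{enumerate}
\item[(1)] If $d_v=0,$ then since $k\geqslant2$ it is at least $1-\delta-(1-3\delta)(1+\frac\delta2)\geqslant\frac{3\delta}2\geqslant\kappa.$
\item[(2)] If $d_v=1,$ then it equals $(\delta+3\delta^2)/k\geqslant\kappa.$
\item[(3)] If $d_v=2,$ then since $\frac1k\geqslant4\delta$ it is at least $\big(4\delta(1-\delta)-\delta\big)/k\geqslant\kappa.$
\end{enumerate}
By Proposition \ref{peel} (1), the graph $G[W]$ has maximum degree at most $K,$ and each of its vertices belongs to at most $K/\eta\leqslant Kn$ conflicts. So Proposition \ref{list} gives a $T$-coloring of $G[W]$ from the lists $L_v$ that respects the conflicts inside $W.$ By the definition of the lists, it combines with $\psi$ to a $T$-coloring of $G$ that respects $F.$
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
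For $0<\epsilon\leqslant2,$
$$f(\epsilon)\geqslant\frac k{|\Gamma|}\Big(\Big\lfloor\frac4\epsilon\Big\rfloor-1\Big).$$
\end{proposition}

\begin{proof}
Let $t=\lfloor4/\epsilon\rfloor-1.$ Take a vertex $h$ and disjoint sets $Q_\sigma$ of $t$ vertices, one for each $\sigma\in\Sigma.$ Join $h$ to every $u\in Q_\sigma$ with $\tau(h,u)=\sigma.$ For each pair of distinct vertices $u$ and $v$ in the same $Q_\sigma,$ add a new vertex $y$ adjacent only to $u$ and $v,$ with $\tau(y,u)\neq\tau(y,v).$ Let $G$ be the resulting $\Sigma$-graph.

Any two vertices of $\bigcup_\sigma Q_\sigma$ are joined to a common neighbor by edges of different types. So they receive different colors in every coloring, and $|\Gamma|\chi(G)\geqslant kt.$

To bound the density, we divide a unit weight on each edge between its two ends. An edge $hu$ gives all of its weight to $u.$ An edge $yu$ gives $1-\frac\epsilon4$ to $y$ and $\frac\epsilon4$ to $u.$ Then $h$ receives $0,$ each $y$ receives $2-\frac\epsilon2,$ and each $u\in Q_\sigma$ receives
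$$1+\frac{(t-1)\epsilon}4\leqslant2-\frac\epsilon2,$$
because $(t+1)\epsilon\leqslant4.$ Hence $e_G(S)\leqslant(2-\frac\epsilon2)|S|$ for every set $S$ of vertices, that is, $\mad(G)\leqslant4-\epsilon.$
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta,$ and with it $D,$ $K,$ $P$ and $X,$ as in Section \ref{up}. Given $\epsilon>0,$ let $m$ be the least integer such that
$$n=m|X|\geqslant\frac{4k}{(1-3\delta)\epsilon}.$$
If $\epsilon$ is small enough, then $m$ is large enough for Proposition \ref{upper}. By (\ref{eta}) we have $2\eta\leqslant\epsilon,$ so $(G,\emptyset)$ is $\eta$-sparse whenever $\mad(G)\leqslant4-\epsilon.$ Therefore
$$f(\epsilon)\leqslant|V(T)|=\frac n{|\Gamma|}\leqslant\frac1{|\Gamma|}\Big(\frac{4k}{(1-3\delta)\epsilon}+|X|\Big).$$
Letting first $\epsilon\to0$ and then $\delta\to0,$ we get $\limsup_{\epsilon\to0}\epsilon f(\epsilon)\leqslant4k/|\Gamma|.$ Proposition \ref{lower} gives $\liminf_{\epsilon\to0}\epsilon f(\epsilon)\geqslant4k/|\Gamma|.$ This proves (\ref{goal}).
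\end{proof}

\end{document}
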